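\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tnorm}{|\hskip-.07em\|}
\newcommand{\ntres}[1]{\tnorm #1\tnorm}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\title{A formula for a G\^ateaux smooth octahedral norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, by an explicit formula, of the theorem of Cobollo and
H\'ajek that a G\^ateaux smooth Banach space with a complemented copy of
$\ell_1$ can be renormed to be both G\^ateaux smooth and octahedral. A separate
argument shows that the copy of $\ell_1$ need not be complemented.
\end{abstract}

\section{Introduction}\label{sec:intro}

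By a theorem of Godefroy \cite{G}, the Banach spaces with an equivalent
octahedral norm are exactly those containing $\ell_1$. Such a norm is nowhere
Fr\'echet differentiable, and the question of when it can be G\^ateaux smooth
dates from the early nineties---see \cite[Problem 7]{HMZ} and the account in
\cite{CH}. For a long time the known example was the Hardy space $H_1$
\cite[p.~120]{DGZ}. In 2024, Cobollo and H\'ajek \cite{CH} obtained the
following result, which was new even for $X=\ell_1$.

\begin{theorem}[Cobollo--H\'ajek]\label{thm:main}
Suppose that a Banach space $X$ has an equivalent G\^ateaux smooth norm and
contains a complemented isomorphic copy of $\ell_1$. Then some equivalent norm
on $X$ is both octahedral and G\^ateaux smooth.
\end{theorem}

Their norm is built inductively, one dimension at a time, and most of their
work goes into showing that smoothness survives the passage to the completion.
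We replace that construction by the formula
\[
\ntres{x}=\sum_{n=1}^\infty\sqrt{x_n^2+4^{-n}q(x)^2},
\]
where the $x_n$ are the $\ell_1$-coordinates of $x$, and $q$ is a weaker smooth
norm which tends to zero along the basis of $\ell_1$. Since $q(x)>0$ for
$x\neq0$, the series can be differentiated term by term. Since $q$ is small on
the basis, octahedrality follows from the triangle inequality. No induction,
approximation from a dense subspace or case distinction is needed.

As in \cite{CH}, the basis of $\ell_1$ witnesses octahedrality. The source of
smoothness is the classical fact that an $L_1$-norm is differentiable at
functions which vanish almost nowhere. The closest use of this fact that we know
is due to Dantas, Kaasik and Perreau \cite{DKP}. They obtain a smooth norm with
the Daugavet property on $L_1[0,1]$ by embedding this space into $L_1(\ell_2)$,
through an ergodic transformation, so that non-zero vectors vanish almost
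nowhere. Our Proposition \ref{prop:smooth} is the same dominated convergence
argument, with the single function $q$ preventing the vanishing and also taking
care of the complement of $\ell_1$.

Cobollo and H\'ajek expected the complementability assumption to be
unnecessary. A variant of the formula confirms this; we are not aware of an
earlier proof.

\begin{theorem}\label{thm:general}
Theorem \ref{thm:main} remains true if the copy of $\ell_1$ is not assumed to be
complemented.
\end{theorem}

The note is arranged as follows. After the preliminaries, Section
\ref{sec:const} defines the norm and shows that it is equivalent (Lemma
\ref{lem:equiv}) and octahedral (Proposition \ref{prop:oct}). Section
\ref{sec:smooth} proves its smoothness, which completes the proof of Theorem
\ref{thm:main}. Section \ref{sec:general}, on Theorem \ref{thm:general}, is a
supplement and plays no part in that proof.

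\subsection{Preliminaries and notation}

All spaces are real. A continuous convex function is G\^ateaux differentiable at
a point if and only if it has a two-sided derivative there in every direction. A
norm is \emph{G\^ateaux smooth} if this holds at every non-zero point. It is
\emph{octahedral} if, given a finite-dimensional subspace $F$ and
$\varepsilon>0$, some unit vector $u$ satisfies
$\|x+\alpha u\|\ge(1-\varepsilon)(\|x\|+|\alpha|)$ for all $x\in F$ and
$\alpha\in\RR$. We use the following well-known test (see, e.g., \cite{AMR1}).

\begin{lemma}\label{lem:test}
If $\|e_n\|\to1$ and $\liminf_n\|x+e_n\|\ge\|x\|+1$ for every $x$, then
$\|\cdot\|$ is octahedral.
\end{lemma}

\begin{proof}
Put $u_n=e_n/\|e_n\|$. By homogeneity and the triangle inequality,
$\|x+\alpha u_n\|\to\|x\|+|\alpha|$ for all $x$ and $\alpha$. These functions of
$(x,\alpha)$ are equi-Lipschitz, so they converge uniformly on the compact set
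$\{(x,\alpha)\in F\times\RR:\|x\|+|\alpha|=1\}$.
\end{proof}

\section{The construction of the norm}\label{sec:const}

Let $\|\cdot\|$ be a G\^ateaux smooth norm on $X=X_0\oplus\ell_1$, scaled so
that the basis vectors $e_n$ of $\ell_1$ satisfy $\|e_n\|\le1$. Write each
$x\in X$ as $x=x_0+\sum_{n\ge1}x_ne_n$ with $x_0\in X_0$. Then
$\|x\|_1:=\sum_{n\ge1}|x_n|$ is a continuous seminorm on $X$. Set
\[
Sx:=x_0+\sum_{n\ge1}2^{-n}x_ne_n,\qquad q(x):=\|Sx\|.
\]
The operator $S$ is bounded and injective. Hence $q$ is a continuous norm on
$X$, G\^ateaux differentiable at every $x\ne0$. Moreover, $q(e_n)\le2^{-n}$.
Define
\[
p_n(x):=\sqrt{x_n^2+4^{-n}q(x)^2},\qquad
\ntres{x}:=\sum_{n\ge1}p_n(x).
\]

\begin{lemma}\label{lem:equiv}
$\ntres{\cdot}$ is an equivalent norm on $X$.
\end{lemma}

\begin{proof}
Each $p_n$ is a norm, being the Euclidean combination of the seminorm $|x_n|$
and the norm $2^{-n}q(x)$. It lies between their maximum and their sum, so
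\begin{equation}\label{eq:equiv}
\max\{\|x\|_1,q(x)\}\le\ntres{x}\le\|x\|_1+q(x).
\end{equation}
Thus $\ntres{\cdot}$ is a continuous norm. Conversely,
$\|x\|\le\|x-Sx\|+\|Sx\|\le\|x\|_1+q(x)\le2\ntres{x}$.
\end{proof}

\subsection{Octahedrality of the norm}

\begin{proposition}\label{prop:oct}
The norm $\ntres{\cdot}$ is octahedral.
\end{proposition}

\begin{proof}
By \eqref{eq:equiv}, $\ntres{e_n}\to1$. We have $p_n(e_n)\ge1$, while
$p_k(e_n)=2^{-k}q(e_n)$ for $k\ne n$. For $x\in X$, the triangle inequality in
each term gives
\begin{align*}
\ntres{x+e_n}&\ge p_n(e_n)-p_n(x)+\sum_{k\ne n}\bigl(p_k(x)-p_k(e_n)\bigr)\\
&\ge\ntres{x}+1-2p_n(x)-q(e_n).
\end{align*}
Since $p_n(x)\to0$ and $q(e_n)\to0$, Lemma \ref{lem:test} applies.
\end{proof}

\section{G\^ateaux smoothness of the norm}\label{sec:smooth}

\begin{proposition}\label{prop:smooth}
The norm $\ntres{\cdot}$ is G\^ateaux smooth.
\end{proposition}

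\begin{proof}
Fix $x\ne0$ and $h\in X$. The function $t\mapsto(x_n+th_n)^2+4^{-n}q(x+th)^2$ is
positive and differentiable at $t=0$. Hence its square root $p_n(x+th)$ is
differentiable there. In the series
\[
\frac{\ntres{x+th}-\ntres{x}}{t}=\sum_{n\ge1}\frac{p_n(x+th)-p_n(x)}{t},
\]
each term therefore has a limit as $t\to0$. The $n$-th term is at most $p_n(h)$
in absolute value, and $\sum_np_n(h)=\ntres{h}<\infty$. By dominated
convergence, the left-hand side has a limit.
\end{proof}

Theorem \ref{thm:main} is proved.

\section{The uncomplemented case}\label{sec:general}

Now let $(X,\|\cdot\|)$ be any G\^ateaux smooth Banach space containing
$\ell_1$. Let $\Delta=\{-1,1\}^\NN$, with coordinate functions
$r_n\in C(\Delta)$. An operator $T\colon X\to C(\Delta)$ will replace the
projection onto $\ell_1$, and an average over random translations of size $q(x)$
will replace the square roots. Octahedral norms of the form
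$\|Tx\|+\operatorname{dist}(x,Y)$ appear in \cite{AMR2}, and smoothing by
convolution along countably many directions is a standard device \cite{HJ}.

The first lemma is in the spirit of Pe\l czy\'nski's work \cite{P} on separable
spaces. It uses Ribarska's theorem \cite{R}: \emph{if $X$ has a G\^ateaux smooth
norm, there is a metric $d$ on $X^*$ such that every non-empty subset of $X^*$
has non-empty relatively weak$^*$ open subsets of arbitrarily small
$d$-diameter.}

\begin{lemma}\label{lem:T}
There are a bounded operator $T\colon X\to C(\Delta)$ and a bounded sequence
$(e_n)$ in $X$ such that $Te_n=r_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $(u_n)\subset X$ be equivalent to the basis of $\ell_1$, and put
$\pi(f)=(f(u_n))_n$ for $f\in X^*$. By the Hahn--Banach theorem, some weak$^*$
compact set $K\subset X^*$ has $\pi(K)=\Delta$. By Zorn's lemma and compactness,
we may take $K$ minimal with this property. We give $K$ the weak$^*$ topology.
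If $U\subset K$ is open and non-empty, then $\pi(K\setminus U)$ is a proper
closed subset of $\Delta$, so $\pi(U)$ contains a basic cylinder. Thus, for all
large $n$, both open sets $\{f\in U:f(u_n)=\pm1\}$ are non-empty.

Starting from $U_\emptyset=K$, we can therefore choose inductively integers
$n_k$ and non-empty open sets $U_{s,\epsilon}\subset K$ of $d$-diameter less
than $1/k$, for $s\in\{-1,1\}^{k-1}$ and $\epsilon=\pm1$, such that
\[
\overline{U_{s,\epsilon}}\subset\{f\in U_s:f(u_{n_k})=\epsilon\}.
\]
For $\sigma\in\Delta$, the set
$\bigcap_kU_{\sigma|k}=\bigcap_k\overline{U_{\sigma|k}}$ consists of a single
point $f_\sigma$. By compactness, every neighbourhood of $f_\sigma$ contains
some $U_{\sigma|k}$, so $\sigma\mapsto f_\sigma$ is continuous. Take
$Tx(\sigma)=f_\sigma(x)$ and $e_k=u_{n_k}$.
\end{proof}

Scale the norm so that $\|e_n\|\le1$, and let $Y$ be the closed span of $(e_n)$.
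For $y=\sum_na_ne_n$ we have $\|y\|\le\sum_n|a_n|=\|Ty\|_\infty$, so $(e_n)$ is
a basis of $Y$ equivalent to that of $\ell_1$. If $u\in C(\Delta)$ and
$(z_k)\subset Y$ tends to zero coordinatewise, then
\begin{equation}\label{eq:rad}
\|u+Tz_k\|_\infty-\|Tz_k\|_\infty\longrightarrow\|u\|_\infty.
\end{equation}
Indeed, the two sides are equal when $u$ depends only on the first $m$
coordinates and the first $m$ coefficients of $z_k$ vanish. The general case
follows by approximation.

Let $(v_j)$ be dense in the unit sphere of $C(\Delta)$, and let
$G=\sum_{j\ge1}2^{-j}t_jv_j$, where the $t_j$ are independent and uniformly
distributed on $[-1,1]$. Then $G$ is symmetric, $\|G\|_\infty\le1$, and
$c:=\EE\|G\|_\infty>0$. For a continuous norm $q$ on $X$, define
\[
N_q(x):=\EE\,\|Tx+q(x)G\|_\infty.
\]

\begin{lemma}\label{lem:N}
Let $q$ be a continuous norm on $X$, G\^ateaux differentiable off the origin.
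\begin{itemize}
\item[(a)] $N_q$ is a norm, and
$\max\{\|Tx\|_\infty,c\,q(x)\}\le N_q(x)\le\|Tx\|_\infty+q(x)$.
\item[(b)] $N_q$ is G\^ateaux differentiable off the origin.
\item[(c)] If $x\in X$ and $(z_k)\subset Y$ tends to zero coordinatewise, then
\[
N_q(x+z_k)\ge N_q(x)+\|Tz_k\|_\infty-q(z_k)-o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\Phi(u,s)=\EE\|u+sG\|_\infty$ is a seminorm on
$C(\Delta)\times\RR$, even in each variable. Hence it is non-decreasing in $|s|$
and dominates both $\Phi(u,0)$ and $\Phi(0,s)$. The assertions follow, since
$N_q(x)=\Phi(Tx,q(x))$.

(b) Fix $x\ne0$, so that $q(x)>0$. A convex function on $\RR$ is differentiable
off a countable set. So, by Fubini's theorem applied to $t_j$, the norm
$\|\cdot\|_\infty$ almost surely has a two-sided derivative at $Tx+q(x)G$ in the
direction $v_j$, for every $j$. As the $v_j$ are dense in the sphere, it is
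almost surely G\^ateaux differentiable at that point. Since it is also
Lipschitz, the chain rule shows that, for $h\in X$, the function
\[
t\mapsto\|T(x+th)+q(x+th)G\|_\infty
\]
is almost surely differentiable at $0$. Its difference quotients are bounded by
$\|Th\|_\infty+q(h)$, and dominated convergence gives (b).

(c) With $u=Tx+q(x)G$, we have $N_q(x+z_k)\ge\EE\|u+Tz_k\|_\infty-q(z_k)$. Apply
\eqref{eq:rad} and dominated convergence; the left-hand side of \eqref{eq:rad}
is at most $\|u\|_\infty$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We apply Lemma \ref{lem:N} twice. First, $N:=N_{\|\cdot\|}$ is an equivalent
G\^ateaux smooth norm. We claim that the distance
$D(x):=\inf_{y\in Y}N(x-y)$ is attained for every $x$. A minimizing sequence
$(y_k)$ is bounded in $Y\cong\ell_1$, so we may assume that it converges
coordinatewise to some $y\in Y$. Put $z_k=y-y_k$. Since
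$\|z_k\|\le\|Tz_k\|_\infty$, part (c) gives $N(x-y_k)\ge N(x-y)-o(1)$. Thus
$N(x-y)=D(x)$, as claimed.

If $x\notin Y$, it follows that
\begin{align*}
0&\le D(x+th)+D(x-th)-2D(x)\\
&\le N(x-y+th)+N(x-y-th)-2N(x-y)=o(t),
\end{align*}
so the seminorm $D$ is G\^ateaux differentiable at $x$. If $x\in Y$, then
$D(x+th)^2=t^2D(h)^2$. Hence $D^2$ is G\^ateaux differentiable everywhere.

Extend the coordinate functionals of $Y$ to a bounded sequence
$(g_n)\subset X^*$, and put
\[
q(x):=\Bigl(D(x)^2+\sum_{n\ge1}4^{-n}g_n(x)^2\Bigr)^{1/2}.
\]
This is a continuous norm, G\^ateaux differentiable off the origin, and
$q(e_n)=2^{-n}$. We check that $N_q$ is the required norm. For all $x\in X$ and
$y\in Y$,
\[
\|x\|\le\|x-y\|+\|Ty\|_\infty\le(1+\|T\|)\|x-y\|+\|Tx\|_\infty.
\]
Taking the infimum over $y$ and using $c\|\cdot\|\le N$, we get
\[
\|x\|\le c^{-1}(1+\|T\|)\,q(x)+\|Tx\|_\infty.
\]
So $N_q$ is an equivalent norm by (a), and it is G\^ateaux smooth by (b).
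Finally, $N_q(e_n)\to1$ by (a), and $\liminf_nN_q(x+e_n)\ge N_q(x)+1$ by (c). By
Lemma \ref{lem:test}, $N_q$ is octahedral.
\end{proof}

\end{document}
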